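\documentclass[12pt,a4paper]{article}
\usepackage[textwidth=16cm, textheight=23cm,marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ccE}{\mathcal{E}}
\newcommand{\ccF}{\mathcal{F}}
\newcommand{\ccH}{\mathcal{H}}
\newcommand{\ccO}{\mathcal{O}}
\newcommand{\ccR}{\mathcal{R}}
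\newcommand{\Hilb}{\mathcal{H}ilb}
\newcommand{\Kvar}[1]{\mathfrak{K}_{#1}}
\newcommand{\Ksch}[1]{\mathfrak{K}^{\operatorname{sch}}_{#1}}
\newcommand{\Kflat}[1]{\mathfrak{K}^{\operatorname{flat}}_{#1}}
\newcommand{\linspan}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Cactus scheme, catalecticant minors,\\ and a trace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buczy\'nski and Keneshlou proved that the $r$-th cactus scheme of the Veronese
variety $\nu_d(\PP^n)$ is cut out by catalecticant minors, provided that the
$(r-1)$-th cactus variety is removed and that $d\ge 2r$.
We examine both restrictions.
The first one cannot be dropped once $n\ge5$ and $r\ge9$.
In characteristic different from $2$ we give an explicit equation of the cactus
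scheme, and a scheme of length six on which all the minors vanish but this
equation does not.
The second one can be halved.
For odd $d$ the theorem holds for the middle catalecticant whenever $d\ge r+1$,
and this bound is optimal.
More generally, we find the exact range of the theorem for every non-square
catalecticant matrix.
\end{abstract}

\medskip
{\footnotesize
\noindent\textbf{keywords:}
cactus scheme, catalecticant minors, Veronese variety, trace identity,
flat extension, Hilbert scheme of points.\par}

\tableofcontents

\section{Introduction}\label{sec_intro}

The base field $\kk$ is algebraically closed.
Its characteristic is arbitrary unless we say otherwise.

Fix a vector space $V$ of dimension $n+1$, and let
$S=\kk[\alpha_0,\dotsc,\alpha_n]$ be the homogeneous coordinate ring of $\PP V$.
We regard the divided power $S^{(d)}V$ as the space of linear functionals on $S_d$.
The catalecticant matrix $\Upsilon^{i,d-i}$ of $F\in S^{(d)}V$ is the matrix of
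the pairing
\[
  S_i\times S_{d-i}\to\kk,\qquad (a,b)\mapsto F(ab).
\]
Its minors of size $r+1$ define a scheme
$\Upsilon^{i,d-i}_r\subset\PP(S^{(d)}V)$.
The \emph{cactus variety} $\Kvar{r}$ is the closure of the union of the linear
spans $\linspan{\nu_d(R)}$, over all subschemes $R\subset\PP V$ of length at most $r$.
Buczy\'nski and Keneshlou \cite{BK24} replaced single schemes by families over
possibly non-reduced bases.
Flat families give a scheme $\Kflat{r}$, and arbitrary families give the
\emph{cactus scheme} $\Ksch{r}$; see Definition~\ref{def_cactus}.

The following is known about these objects.
\begin{itemize}
\item For $r\le i\le d-r$ the support of $\Upsilon^{i,d-i}_r$ is $\Kvar{r}$
  \cite{BB14,BJ17}.
\item In the same range, which requires $d\ge2r$, the main theorem of
  \cite{BK24} gives equalities of schemes
  \begin{equation}\label{equ_BK}
    \Kflat{r}\setminus\Kflat{r-1}=\Ksch{r}\setminus\Ksch{r-1}
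    =\Upsilon^{i,d-i}_r\setminus\Upsilon^{i,d-i}_{r-1}.
  \end{equation}
  Here $X\setminus Y$ is the open subscheme of $X$ complementary to the support of $Y$.
\item In characteristic $0$ the minors generate the ideal of the secant variety
  if $r\le2$ and $r\le i\le d-r$ \cite{Puc98,Rai13}, and also if $n\le2$ and both
  $i$ and $d-i$ are large \cite[Thm~B]{AP25}.
  In these cases \eqref{equ_BK} holds without removing anything.
\item The scheme \eqref{equ_BK} can be non-reduced.
  Oszer's examples \cite{Osz26} start at $n=12$ and $r=26$.
\end{itemize}
Two questions are left open in \cite{BK24}.
One is whether the lower rank locus has to be removed in \eqref{equ_BK}.
The other is whether the bound $d\ge 2r$ can be lowered, already to $d=2r-1$.
This article addresses both.

Throughout, we write
\[
  k=\lfloor d/2\rfloor \quad\text{and}\quad m=d-k-1=\lfloor (d-1)/2\rfloor.
\]
Thus $k=m$ for odd $d$, and $k=m+1$ for even $d$.

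\subsection{Cactus scheme along the lower rank locus}

\begin{theorem}\label{thm_counterexample}
Suppose that $\operatorname{char}\kk\ne2$, $n\ge5$, $d\ge7$, and
$9\le r\le\binom{n+m}{n}-4$.
Then there is a subscheme $T\simeq\Spec\kk[t]/(t^6)$ of a line in
$\PP(S^{(d)}V)$, supported at a point of $\Kvar{r-2}$, such that
\[
  T\subset\bigcap_{i=0}^{d}\Upsilon^{i,d-i}_r
  \qquad\text{and}\qquad T\not\subset\Ksch{r}.
\]
In particular, $\Ksch{r}\ne\Upsilon^{i,d-i}_r$ and
$\Kflat{r}\ne\Upsilon^{i,d-i}_r$ for every $i$.
\end{theorem}

The proof is in \S\ref{sec_line}, and its main ingredient is
Theorem~\ref{thm_trace_identity}. We add three comments.
\begin{itemize}
\item The numerical assumptions hold whenever $n\ge 5$ and $9\le r\le d$.
  So for these $n$ and $r$ no increase of $d$ restores the equality.
\item For $r=9$ the scheme $T$ is given, modulo $t^6$, by
  \[
    x_0^{(d-2)}\sum_{j=1}^5\bigl(x_jx_{j+2}-x_j^{(2)}\bigr)
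    \;+\;t\,x_0^{(d-3)}\sum_{j=1}^5x_j^{(3)}.
  \]
  Here $x_0,\dotsc,x_n$ is the basis dual to $\alpha_0,\dotsc,\alpha_n$, and $j+2$
  is reduced modulo $5$ to $\{1,\dotsc,5\}$.
\item For $n\ge5$ and $9\le r\le i\le d-r$ we get
  $(\Upsilon^{i,d-i}_r)_{\operatorname{red}}=\Kvar{r}\subset\Ksch{r}
   \subsetneq\Upsilon^{i,d-i}_r$, so $\Upsilon^{i,d-i}_r$ is non-reduced.
  Hence the conjecture of Sidman and Smith \cite{SS11}, in the form for cactus
  varieties stated in \cite{AP25}, fails for $\PP^5$ and $r=9$.
  Over $\mathbb{C}$ this cactus variety is the ninth secant variety \cite{BB14}.
  A scheme theoretic failure of the conjecture was anticipated in \cite{BBF24}.
\end{itemize}

\subsection{Range of degrees and the Hilbert scheme}

By symmetry we may assume $i\le d/2$.
We may also assume $r\le\dim S_i$, since otherwise the right hand side of
\eqref{equ_BK} is empty.

\begin{theorem}\label{thm_range}
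The cactus schemes and the catalecticant schemes are related as follows.
\begin{enumerate}
\item\label{item_inclusion}
  For all $r,d\ge1$ and $0\le i\le d$ we have
  $\Kflat{r}\subset\Ksch{r}\subset\Upsilon^{i,d-i}_r$.
\item\label{item_exact_range}
  Let $n\ge2$, $1\le i<d/2$, and $1\le r\le\dim S_i$.
  Then the equalities of schemes \eqref{equ_BK} hold if and only if
  \[
    r\le i,\qquad\text{or}\qquad d=2i+1\ \text{ and }\ d\ge r+1.
  \]
\item\label{item_even}
  If $d=2k\ge4$ and $d\ge r$, then $\Kflat{r}$, $\Ksch{r}$ and
  $\Upsilon^{k,k}_r$ coincide as schemes outside $\Upsilon^{k-1,k+1}_{r-1}$.
\end{enumerate}
\end{theorem}

Item~\ref{item_inclusion} confirms an expectation stated after \cite[Thm~1.1]{BK24}.
In~\ref{item_exact_range}, the case $r\le i$ is that theorem itself.
In~\ref{item_even}, the removed locus is $\Kvar{r-1}$ when $d\ge2r$, but it may be
larger for smaller $d$.

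The comparison with the Hilbert scheme in \cite[Thm~1.2]{BK24} extends to the new
range. Put
\[
  \Omega_r:=\Upsilon^{k,d-k}_r\setminus\Upsilon^{m,d-m}_{r-1}.
\]
For odd $d$ this is the locus where the middle catalecticant has rank exactly $r$.
Let $\ccH\subset\Hilb_r(\PP V)$ be the open subscheme parametrizing Gorenstein
schemes which impose independent conditions on $S_m$.

\begin{theorem}\label{thm_Hilb}
Suppose $d\ge3$ and $1\le r\le2k$.
Then $\Omega_r$ is isomorphic to an open subscheme of a $\PP^{r-1}$-bundle over
$\ccH$, and this open subscheme meets every fibre.
\end{theorem}

If $d\ge2r-1$, then $\ccH$ is the whole Gorenstein locus.
Thus both main theorems of \cite{BK24} hold for $d=2r-1\ge3$ and $i\in\{r-1,r\}$.
This is the problem posed at the end of that article.

\subsection{Methods and remaining questions}

The new equation is the trace of an antisymmetrized product of five matrices.
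It is a relative of Strassen's commutation equations \cite{Str83}, of the traces
of Helton and Howe \cite{HH75}, and of the pentad from factor analysis \cite{DSS07}.
We prove it by adapting Rosset's proof \cite{Ros76} of the Amitsur--Levitzki theorem.
The recent preprint \cite{ATI26} also concerns trace identities and secant
varieties. We were not able to consult its text, and we use nothing from it.

The positive results come from the flat extension method
\cite{CF96,LM09,BCMT10}, which we carry out over a local ring.
They also need a weak Lefschetz property.
In characteristic $0$ this property is due to Boij, Migliore, Mir\'o-Roig and
Nagel \cite{BMMN24}, for algebras whose Hilbert function is bounded by $d+1$.
We prove the version we need in all characteristics.

Some cases remain beyond our arguments.
We do not decide whether $\Ksch{r}=\Upsilon^{i,d-i}_r$ holds for
$n\in\{3,4\}$, for $3\le r\le8$, or in characteristic $2$.
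For the square matrix $\Upsilon^{k,k}$ we prove
Theorem~\ref{thm_range}\ref{item_even}, but we do not determine the exact range
of \eqref{equ_BK}.

\subsection{Overview}

Section~\ref{sec_models} turns identities between matrices into equations of the
cactus scheme, and Section~\ref{sec_trace} proves the identity we need.
Section~\ref{sec_flat} constructs flat families from the vanishing of minors.
The three theorems are proved in Section~\ref{sec_Veronese}.

\section{Matrix models for the cactus scheme}\label{sec_models}

The cactus scheme is a union over infinitely many families, which need not be flat.
In this section we show that one affine scheme of matrices is enough to verify its
equations.

All rings are commutative, apart from matrix rings and exterior algebras.
For a $\kk$-algebra $A$, an $A$-point of $S^{(d)}V$ is a $\kk$-linear map
$F\colon S_d\to A$. We extend it $A$-linearly to $A\otimes S_d$.

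\subsection{Points of linear spans}

\begin{definition}[{\cite[\S\S3--4]{BK24}}]\label{def_cactus}
Let $Q$ be a locally Noetherian $\kk$-scheme in which the closure of every point
contains a $\kk$-point.
Let $\ccR\subset Q\times\PP V$ be a closed subscheme, finite over $Q$.
Assume that its fibres over $\kk$-points have a common length $r'\le r$ and impose
independent conditions on $S_d$.
The \emph{linear span}
$\linspan{\nu_d(\ccR)}\subset Q\times\PP(S^{(d)}V)$ is cut out by the parts of
degrees $0$ and $d$ of the homogeneous ideal of $\ccR$, the latter viewed as
linear forms.

The scheme $\Ksch{r}$ is the smallest closed subscheme of $\PP(S^{(d)}V)$ through
which the projections of all such linear spans factor.
The scheme $\Kflat{r}$ is defined in the same way, using only $\ccR$ flat over $Q$.
\end{definition}

We call $F\colon S_d\to A$ \emph{$r$-presented} if $F=\lambda\circ\rho|_{S_d}$, where
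\begin{itemize}
\item $B$ is an $A$-algebra generated by $r$ elements as an $A$-module,
\item $\rho\colon S\to B$ is a homomorphism of $\kk$-algebras, and
\item $\lambda\colon B\to A$ is $A$-linear.
\end{itemize}

\begin{lemma}\label{lem_presented}
A homogeneous polynomial on $S^{(d)}V$ which vanishes at every $r$-presented point,
over every $A$, vanishes on $\Ksch{r}$.
\end{lemma}

\begin{proof}
Take $\ccR\to Q$ as in Definition~\ref{def_cactus}.
The span $\linspan{\nu_d(\ccR)}$ is projective over $Q$, so the closure of each of
its points contains a $\kk$-point.
It is therefore enough to check the vanishing in the local ring $A$ of the span at
a $\kk$-point. We show that the tautological map $F\colon S_d\to A$, defined up to
a unit, is $r$-presented.

Let $q\in Q$ be the image of our point.
Choose $\ell\in S_1$ vanishing nowhere on the fibre $\ccR_q$.
Over $\ccO_{Q,q}$ the family is $\Spec B_0$ for a finite algebra $B_0$, and setting
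$\ell=1$ gives a homomorphism $S\to B_0$.
By Nakayama's lemma, $B_0$ is generated by $r$ elements and
$\ccO_{Q,q}\otimes S_d\to B_0$ is surjective.
The kernel of this surjection consists of equations of the span, so $F$ kills it.
Hence $F$ factors through $B=A\otimes_{\ccO_{Q,q}}B_0$.
\end{proof}

\begin{corollary}\label{cor_inclusion}
For all $r$, $d$, $i$ we have $\Kflat{r}\subset\Ksch{r}\subset\Upsilon^{i,d-i}_r$.
\end{corollary}

\begin{proof}
The first inclusion holds by definition.
Suppose $F$ is $r$-presented, and let $e_1,\dotsc,e_r$ generate $B$.
Expanding $\rho(a)$ in these generators writes the matrix
$\bigl(\lambda(\rho(a)\rho(b))\bigr)_{a,b}$ as a product of a matrix with $r$ columns
and a matrix with $r$ rows. So its minors of size $r+1$ vanish, and
Lemma~\ref{lem_presented} applies.
\end{proof}

\subsection{Compressed multiplication matrices}\label{sec_compressed}

Let $P=\kk[y_1,\dotsc,y_n]$.
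Substituting $\alpha_0=1$ and $\alpha_j=y_j$, we identify $S_e$ with the space
$P_{\le e}$ of polynomials of degree at most $e$. We also write $y_0=1$.
Fix $u_1,\dotsc,u_s\in P_{\le m}$. Since $2m+1\le d$, the symmetric matrices
\begin{equation}\label{equ_H}
  H_j(F)=\bigl(F(y_ju_au_b)\bigr)_{1\le a,b\le s},\qquad j=0,\dotsc,n,
\end{equation}
depend linearly on $F\in S^{(d)}V$.
On the open set $\{\det H_0\ne0\}\subset\PP(S^{(d)}V)$ we obtain matrices of
regular functions $X_j=H_0^{-1}H_j$.

\begin{definition}
A \emph{matrix model of size $(r,s)$} over $A$ consists of $r\times r$ matrices
$\Gamma,Y_0,\dotsc,Y_n$ and an $r\times s$ matrix $K$, such that for all $i,j$
\begin{equation}\label{equ_model}
  \Gamma^T=\Gamma,\qquad \Gamma Y_j=Y_j^T\Gamma,\qquad
  \Gamma Y_iY_j=\Gamma Y_jY_i.
\end{equation}
We put $H_j=K^T\Gamma Y_jK$.
The model is \emph{nondegenerate} if $H_0$ is invertible, and then we put
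$X_j=H_0^{-1}H_j$.
\end{definition}

The $Y_j$ are required to commute only after multiplication by $\Gamma$.
This is what allows for non-flat families.

\begin{lemma}\label{lem_models}
Let $\Phi$ be a polynomial in the entries of $n$ matrices of size $s\times s$.
Suppose $\Phi(X_1,\dotsc,X_n)=0$ for every nondegenerate matrix model of size
$(r,s)$ over every $\kk$-algebra.
Then, for any $u_1,\dotsc,u_s$, the function $\Phi(X_1,\dotsc,X_n)$ vanishes on the
scheme $\Ksch{r}\cap\{\det H_0\ne0\}$.
\end{lemma}

\begin{proof}
For $N\ge\deg\Phi$ the expression
\[
  \Phi_N=(\det H_0)^N\,\Phi(H_0^{-1}H_1,\dotsc,H_0^{-1}H_n)
\]
is a homogeneous polynomial in the entries of $H_0,\dotsc,H_n$.
Matrix models are the points of the affine scheme $\Spec\Lambda$ defined by
\eqref{equ_model}.
By assumption $\Phi_N$ is zero in $\Lambda[1/\det H_0]$.
After increasing $N$ it is zero in $\Lambda$.
So this one polynomial $\Phi_N$ vanishes on all models, including the degenerate ones.

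By Lemma~\ref{lem_presented} it remains to show that the matrices \eqref{equ_H} of
an $r$-presented point come from a model.
Choose a surjection $A^r\to B$, written $v\mapsto\bar v$, and define $\Gamma$ by
\[
  v^T\Gamma w=\lambda\bigl(\rho(\alpha_0)^{d-2m-1}\,\bar v\,\bar w\bigr).
\]
Let $Y_j$ be any lift to $A^r$ of the multiplication by $\rho(\alpha_j)$.
Let the columns of $K$ lift $\rho(u_1),\dotsc,\rho(u_s)$, where $u_a$ is viewed in $S_m$.
The relations \eqref{equ_model} hold because $B$ is commutative, and
$K^T\Gamma Y_jK=H_j(F)$.
\end{proof}

The simplest application is a scheme theoretic form of Strassen's equations.

\begin{corollary}\label{cor_Strassen}
If $s=r$, then the matrices $X_j$ commute on $\Ksch{r}\cap\{\det H_0\ne0\}$.
\end{corollary}

\begin{proof}
In a nondegenerate model of size $(r,r)$ the matrices $K$, $\Gamma$, $Y_0$ are
invertible. So the $Y_j$ commute, and $X_j=K^{-1}Y_0^{-1}Y_jK$.
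\end{proof}

\section{A trace identity}\label{sec_trace}

In this section $\operatorname{char}\kk\ne2$ and $n\ge5$.
For $s<r$ the matrices $X_j$ no longer commute.
We show that for $s=r-2$ they are still zeroes of the polynomial
\[
  \Pi(X_1,\dotsc,X_5):=\sum_{\sigma\in\mathfrak{S}_4}\sgn(\sigma)\,
  \tr\bigl(X_5X_{\sigma(1)}X_{\sigma(2)}X_{\sigma(3)}X_{\sigma(4)}\bigr).
\]

\begin{theorem}\label{thm_trace_identity}
For every nondegenerate matrix model of size $(s+2,s)$ we have
$\Pi(X_1,\dotsc,X_5)=0$.
Consequently, for any $u_1,\dotsc,u_s\in P_{\le m}$ the function
$\Pi(X_1,\dotsc,X_5)$ vanishes on $\Ksch{s+2}\cap\{\det H_0\ne0\}$.
\end{theorem}

\begin{proof}
The second claim follows from the first one and Lemma~\ref{lem_models}.
Fix a nondegenerate model over $A$.

\emph{Step 1: reduction to $Y_0=1$.}
Over the polynomial ring $A[z]$ we may replace $Y_0$ by $Y_0+z$, and
\eqref{equ_model} still holds.
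The polynomial $\det(Y_0+z)$ is monic, and $\det(H_0+zK^T\Gamma K)$ has an
invertible constant term. So neither is a zero divisor.
If the identity holds after inverting both, then $(\det H_0)^5\,\Pi$, computed for
the new model, is zero in $A[z]$. Setting $z=0$ then gives the claim.
Thus we may assume that $Y_0$ is invertible.

By \eqref{equ_model} the $Y_j$ preserve $\ker\Gamma$ and commute on
$A^{s+2}/\ker\Gamma$. The same applies to $Y_0^{-1}$, which is a polynomial in $Y_0$.
Hence $(\Gamma Y_0,\ Y_0^{-1}Y_j,\ K)$ is again a model, with the same matrices $H_j$.
So we may assume $Y_0=1$.

\emph{Step 2: block form.}
We may also assume that $A$ is local.
Since $H_0=K^T\Gamma K$ is invertible, $A^{s+2}$ is the direct sum of the image of
$K$ and its $\Gamma$-orthogonal complement. The complement is free of rank $2$.
In a basis that starts with the columns of $K$ and is adapted to this splitting,
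\[
  \Gamma=\begin{pmatrix}H_0&0\\0&g\end{pmatrix},\qquad
  Y_j=\begin{pmatrix}X_j&\beta_j\\ \gamma_j&\delta_j\end{pmatrix},
\]
where $g$ and $\delta_j$ have size $2\times2$.
The matrix $g$ need not be invertible. The symmetry of $\Gamma Y_j$ gives
\begin{equation}\label{equ_adjoint}
  \beta_j=H_0^{-1}\gamma_j^Tg,\qquad g\delta_j=\delta_j^Tg.
\end{equation}

Now consider matrices over the exterior algebra of $A$ on generators
$\theta_1,\dotsc,\theta_4$. Put
\[
  \xi=\sum_{j=1}^4\theta_jX_j,\quad \beta=\sum_{j=1}^4\theta_j\beta_j,\quad
  \gamma=\sum_{j=1}^4\theta_j\gamma_j,\quad \delta=\sum_{j=1}^4\theta_j\delta_j,
  \quad \omega=\gamma\beta.
\]
Then $\tr(X_5\xi^4)=\Pi(X_1,\dotsc,X_5)\,\theta_1\theta_2\theta_3\theta_4$.
For $Y=\sum_{j=1}^4\theta_jY_j$ the relations \eqref{equ_model} give
$\Gamma Y^2=0$ and $\Gamma Y_5Y=\Gamma YY_5$.
Three blocks of the first equality and the upper right block of the second one read
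\begin{gather}
  \xi^2=-\beta\gamma,\qquad g\gamma\xi=-g\delta\gamma,\qquad
  g\omega=-g\delta^2,\label{equ_blocks}\\
  X_5\beta=\xi\beta_5-\beta_5\delta+\beta\delta_5.\label{equ_fifth}
\end{gather}

\emph{Step 3: $\omega^2=0$.}
If $M$ and $M'$ have odd entries, then $\tr(MM')=-\tr(M'M)$.
In particular $\tr\xi^2=\tr\xi^4=0$. By \eqref{equ_blocks},
\[
  \tr\omega=-\tr(\beta\gamma)=\tr\xi^2=0,\qquad
  \tr\omega^2=-\tr(\beta\gamma\beta\gamma)=-\tr\xi^4=0.
\]
The matrix $\omega$ has size $2\times2$, and its entries are even, so they commute.
Thus $2\det\omega=(\tr\omega)^2-\tr\omega^2=0$, and the Cayley--Hamilton theorem
gives $\omega^2=0$.

\emph{Step 4: the trace.}
We have $\xi^4=\beta\omega\gamma$. Hence \eqref{equ_fifth} gives
\begin{equation}\label{equ_three_terms}
  \tr(X_5\xi^4)=\tr(\xi\beta_5\omega\gamma)-\tr(\beta_5\delta\omega\gamma)
  +\tr(\beta\delta_5\omega\gamma).
\end{equation}
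The third term equals $-\tr(\delta_5\omega^2)$, so it is zero.
By \eqref{equ_adjoint}, both $\omega$ and $\beta_5$ have $g$ as a right factor.
So by \eqref{equ_blocks} the first term is
\[
  \tr(\xi\beta_5\omega\gamma)=-\tr(\beta_5\omega\gamma\xi)
  =\tr(\beta_5\omega\delta\gamma).
\]
Finally, $g\omega\delta=-g\delta^3$, and
$g\delta\omega=\delta^Tg\omega=-\delta^Tg\delta^2=-g\delta^3$.
Therefore $\beta_5\omega\delta=\beta_5\delta\omega$, and the first two terms of
\eqref{equ_three_terms} cancel.
\end{proof}

\section{Flat families from catalecticant minors}\label{sec_flat}

Here the characteristic is arbitrary and $d\ge3$.
The aim of this section is to attach a flat family to every finite local subscheme
of $\Omega_r$. In \cite{BK24} this is done with Gotzmann's persistence, which needs
$d\ge2r$. We use commuting matrices instead.

\subsection{A Lefschetz property}

For $0\ne F\in S^{(d)}V$ let $D=S/\Ann(F)$ be the apolar algebra.
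The functional $F$ induces perfect pairings $D_i\times D_{d-i}\to\kk$, and
$\dim D_i$ is the rank of $\Upsilon^{i,d-i}$ at $F$.
Note that $d-k=m+1$ and $d-m=k+1$.

We use a special case of Green's hyperplane restriction theorem
(\cite{Gre89}, see \cite[Thm~4.2.12]{BH93} for any infinite field):
\emph{if $D$ is a standard graded algebra with $\dim D_k\le2k$, then
$\dim(D/\alpha D)_k\le1$ for a general linear form $\alpha$.}
It corresponds to the expansion
$2k=\binom{k+1}{k}+\binom{k-1}{k-1}+\dotsb+\binom11$.

\begin{lemma}[compare \cite{BMMN24}]\label{lem_Lefschetz}
If $\dim D_k\le2k$, then $\alpha D_k=D_{k+1}$ for a general $\alpha\in S_1$.
\end{lemma}

\begin{proof}
Surjectivity is an open condition, so suppose it fails for every $\alpha$.
For a general $\alpha$ choose a non-zero functional on $(D/\alpha D)_{k+1}$, and
pull it back to $S_{k+1}$.
By Green's theorem the induced pairing $S_1\times S_k\to\kk$ has rank one.
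So the functional kills the ideal generated by a hyperplane in $S_1$, that is, it
is the evaluation at a point.
This point lies on $\{\alpha=0\}$ and in the zero set of $\Ann(F)_{k+1}$.
As the zero set meets a general hyperplane, it contains an irreducible curve $C$.

Represent points of $C$ by non-zero vectors.
By duality, for each $p\in C$ there is $v_p\in S_m$ with
$F(v_p\Theta)=\Theta(p)$ for all $\Theta\in S_{k+1}$.
For distinct $p,p'\in C$ choose $\Theta\in S_{d-2m}$ with $\Theta(p)=0$ and
$\Theta(p')\ne0$. Then
\[
  v_p(p')\Theta(p')=F(v_pv_{p'}\Theta)=v_{p'}(p)\Theta(p)=0.
\]
So $v_p$ vanishes on $C\setminus\{p\}$, and hence on $C$.

Choose $m+2$ distinct points $p\in C$, and a form $\Psi\in S_{k-m}$ vanishing at
none of them.
Pairing with $\Psi v_p\in S_k$ is a non-zero multiple of the evaluation of
$S_{m+1}$ at $p$. So these $m+2$ forms are linearly independent in $D_k$.
They lie in the kernel of the surjection $D_k\to(S/I(C))_k$, which exists because
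$S_1\cdot\Ann(F)_k\subset I(C)$.
The target has dimension at least $k+1$.
Thus $\dim D_k\ge(m+2)+(k+1)=d+2>2k$, a contradiction.
\end{proof}

\subsection{Flat extension over a local ring}

\begin{proposition}\label{prop_flat_extension}
Suppose $1\le r\le2k$. Let $A$ be a finite local $\kk$-algebra, and let
$F\colon S_d\to A$ define a morphism $\Spec A\to\Omega_r$.
Then there is exactly one closed subscheme $\ccR\subset\Spec A\times\PP V$, finite
and flat of degree $r$ over $A$, such that $F$ vanishes on $I(\ccR)_d$.
\end{proposition}

\begin{proof}
Let $D$ be the apolar algebra of the reduction of $F$ modulo the maximal ideal.
By the definition of $\Omega_r$,
\[
  \dim D_k\le r\le\dim D_m=\dim D_{k+1}.
\]
Choose coordinates in which $\alpha_0$ is general.
By Lemma~\ref{lem_Lefschetz} all these dimensions equal $r$, and
$\alpha_0\colon D_k\to D_{k+1}$ is bijective.
So is the dual map $\alpha_0\colon D_m\to D_{m+1}$.
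For either parity of $d$, it follows that $\alpha_0^{d-2m}\colon D_m\to D_{d-m}$ is
bijective.

Identify $S_e$ with $P_{\le e}$ as in \S\ref{sec_compressed}.
Choose $U\subset P_{\le m}$ mapping isomorphically onto $D_m$, and put $E=A\otimes U$.
The symmetric form $(u,u')=F(uu')$ on $E$ is perfect, because its reduction is.
Define an $A$-linear projection $\pi\colon A\otimes P_{\le m+1}\to E$ by
\[
  (\pi(a),u)=F(au)\qquad\text{for all }u\in E.
\]
Border the Gram matrix of $U$ by a row $a$ and a column $b$.
The resulting determinant lies in the ideal of $\Upsilon^{k,d-k}_r$, so it is zero.
This means that
\begin{equation}\label{equ_projection}
  F(ab)=(\pi(a),\pi(b))\qquad\text{for }a\in P_{\le m+1},\ b\in P_{\le k}.
\end{equation}
The operators $X_j(u)=\pi(y_ju)$ on $E$ are self-adjoint.
For $a\in P_{\le m}$ and $u\in U$, \eqref{equ_projection} gives
$(\pi(y_ja),u)=F(y_ju\cdot a)=(X_ju,\pi(a))$. Hence
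\begin{equation}\label{equ_shift}
  \pi(y_ja)=X_j\pi(a)\qquad\text{for }a\in P_{\le m}.
\end{equation}

\emph{The $X_j$ commute.} We must show that the alternating form
\[
  \kappa(u,u')=\bigl((X_iX_j-X_jX_i)u,u'\bigr)=(X_ju,X_iu')-(X_iu,X_ju')
\]
is zero. If $d$ is even, then $k=m+1$, and by \eqref{equ_projection} both terms on
the right equal $F(y_iy_juu')$.
If $d$ is odd, then $k=m$.
By \eqref{equ_shift} the commutator kills $\pi(P_{\le m-1})$.
So $\kappa$ descends to $E/\pi(A\otimes P_{\le m-1})$.
The reduction of this module is $(D/\alpha_0D)_k$.
By Green's theorem and Nakayama's lemma the module is cyclic, and an alternating
form on a cyclic module is zero.

\emph{Existence.} Define $\psi\colon A\otimes P\to E$ by
$\psi(a)=a(X_1,\dotsc,X_n)\,\pi(1)$.
By \eqref{equ_shift} it agrees with $\pi$ on $P_{\le m+1}$, so it is surjective.
Its kernel is an ideal. This ideal defines a subscheme $\ccR$ which is finite and
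flat of degree $r$ over $A$, and hence closed in $\Spec A\times\PP V$.
For $a,b$ as in \eqref{equ_projection}, self-adjointness gives
\[
  F(ab)=(\psi(a),\psi(b))=(\psi(ab),\pi(1)).
\]
Such products span $P_{\le d}$. So $F$ vanishes on $I(\ccR)_d$.

\emph{Uniqueness.} Given two families as in the statement, choose the general form
$\alpha_0$ so that it vanishes nowhere on either of them.
Let $\rho\colon A\otimes P\to B$ be the quotient map defining one of the two.
Since $d\ge r-1$, it is surjective already on $A\otimes P_{\le d}$.
So $F=\lambda\circ\rho$ there, for some $\lambda\colon B\to A$.
The form on $E$ is perfect, hence $\rho|_E$ is a split injection between free
modules of rank $r$. Thus $\rho|_E$ is an isomorphism.
The definition of $\pi$ now gives $\rho(\pi(a))=\rho(a)$ for $a\in P_{\le m+1}$.
So $X_j$ corresponds to the multiplication by $y_j$ on $B$, and $\pi(1)$ corresponds to $1$.
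Therefore $\ker\rho=\ker\psi$, for both families.
\end{proof}

\section{Cactus schemes and catalecticant schemes}\label{sec_Veronese}

We now prove the theorems from the introduction.

\subsection{A scheme of length six}\label{sec_line}

\begin{proof}[Proof of Theorem~\ref{thm_counterexample}]
Let $\tau$ be the $5\times5$ permutation matrix of the cycle $(1\,2\,3\,4\,5)$, and put
\[
  G=-1+\tau^2+\tau^3,\qquad N=-1+\tau+\tau^4.
\]
Expanding the product gives $GN=1$.
For $a\ne b$, the entry $N_{ab}$ is $1$ if $a-b\equiv\pm1\pmod5$, and it is $0$ otherwise.
Define functionals $q$ and $c$ on $P$ by
\[
  q(y_ay_b)=G_{ab},\qquad c(y_a^3)=1\qquad(1\le a,b\le5),
\]
each being zero on all other monomials.

Let $J\subset P$ be the largest ideal on which both $q$ and $c$ vanish.
It contains all monomials of degree $4$.
The dual of $P/J$ is spanned by $c$, by $q$, and by the functionals extracting the
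coefficients of $1$, $y_a$, $y_a^2$ for $1\le a\le5$.
Thus $\dim P/J=13$.
Since $m\ge3$, the space $J\cap P_{\le m}$ has dimension $\binom{n+m}{n}-13$, which
is at least $l:=r-9$.
Choose general points $p_1,\dotsc,p_l\in\kk^n$.
They impose independent conditions on $J\cap P_{\le m}$, so the map
\begin{equation}\label{equ_onto}
  P_{\le m}\to P/J\times\kk^l
\end{equation}
is surjective. Over $A=\kk[t]/(t^6)$ put
\[
  F=q+tc+\ev_{p_1}+\dotsb+\ev_{p_l}\colon P\to A.
\]
The restriction of $F$ to $P_{\le d}=S_d$ embeds $\Spec A$ into a line in
$\PP(S^{(d)}V)$. We call the image $T$.
The apolar algebra of $q$ has length $7$, so $T$ is supported at a point of
$\Kvar{7+l}=\Kvar{r-2}$.

\emph{All minors vanish on $T$.}
Consider the matrix of the form $(a,b)\mapsto(q+tc)(ab)$ in the monomial basis of $P$.
Its rows and columns involving $y_6,\dotsc,y_n$ are zero.
Each non-zero entry is a scalar multiple of $t^{\deg a+\deg b-2}$.
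The degrees of ten distinct monomials in $y_1,\dotsc,y_5$ add up to at least
$0+5\cdot1+4\cdot2=13$.
So every minor of size $10$ is divisible by $t^{13+13-20}=t^6$, and it is zero in $A$.

The matrix of $(a,b)\mapsto F(ab)$ is obtained by adding a matrix over $\kk$ of rank
at most $l$. So its minors of size $10+l=r+1$ are zero.
Every catalecticant matrix of $F$ is a submatrix of it.
Thus $T\subset\Upsilon^{i,d-i}_r$ for all $i$.

\emph{The trace does not vanish on $T$.}
Let $s=7+l=r-2$ and $w=y_1y_3$. Note that $q(w)=1$, and $c(y_jw)=0$ for all $j$.
Using \eqref{equ_onto}, choose $u_1,\dotsc,u_s\in P_{\le m}$ whose images are
\[
  (1,0),\ (y_1,0),\dotsc,(y_5,0),\ (w,0),
\]
followed by the standard basis of $0\times\kk^l$.
The matrices $H_j(F)$ are block diagonal, with blocks of sizes $7$ and $l$.
The second blocks are diagonal, and for $H_0$ this block is the identity.
They commute, so they contribute nothing to $\Pi$.

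In the first block, $H_0$ pairs $1$ with $w$ with value $1$, and it restricts to $G$
on $y_1,\dotsc,y_5$. Its other entries are zero. So $H_0$ is invertible.
The operator $X_j$ is determined by $F(X_j(u)\,u')=F(y_juu')$.
For $1\le j,a\le5$ this gives
\[
  X_j(1)=y_j,\qquad X_j(w)=0,\qquad
  X_j(y_a)=\begin{cases}
     G_{jj}\,w+t\sum_{b}N_{bj}\,y_b&\text{if }a=j,\\
     G_{ja}\,w&\text{if }a\ne j.
  \end{cases}
\]
These operators preserve the flag
$\linspan{w}\subset\linspan{w,y_1,\dotsc,y_5}$.
The only non-zero diagonal block of $X_j$ is $tNE_{jj}$, where $E_{jj}$ is a matrix unit.
Therefore
\[
  \Pi(X_1,\dotsc,X_5)=t^5\sum_{\sigma\in\mathfrak{S}_4}\sgn(\sigma)\,
  N_{5\sigma(1)}N_{\sigma(1)\sigma(2)}N_{\sigma(2)\sigma(3)}
  N_{\sigma(3)\sigma(4)}N_{\sigma(4)5}.
\]
A term is non-zero only if $(\sigma(1),\dotsc,\sigma(4))$ is $(1,2,3,4)$ or $(4,3,2,1)$.
Both permutations are even. So
\[
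  \Pi(X_1,\dotsc,X_5)=2t^5\ne0\quad\text{in }A.
\]
By Theorem~\ref{thm_trace_identity}, $T\not\subset\Ksch{r}$.
\end{proof}

\begin{remark}
The minors coming from vector bundles \cite{LO13} do not detect $T$ either.
Let $\ccF$ be a bundle of rank $e$ on $\PP V$, and consider the pairing
$H^0(\ccF)\times H^0(\ccF^*(d))\to S_d\xrightarrow{F}A$.
The bundle is trivial on the finite scheme $\Spec(P/J\times\kk^l)$.
So the pairing factors through the direct sum of $e$ copies of the form $F(ab)$.
The minors of size $r+1$ of each copy vanish. Hence the minors of size $er+1$ of the
pairing vanish too.
\end{remark}

\subsection{Comparison with the Hilbert scheme}

\begin{proof}[Proof of Theorem~\ref{thm_Hilb}]
Since $d\ge r-1$, every scheme of length $r$ imposes independent conditions on $S_d$.
So the linear span of the universal family is a $\PP^{r-1}$-bundle
\[
  \PP(\ccE)\subset\Hilb_r(\PP V)\times\PP(S^{(d)}V).
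\]
Its points over a local ring are the pairs $(\ccR,[F])$ with $F(I(\ccR)_d)=0$.
Let $W\subset\PP(\ccE)$ be the preimage of the complement of $\Upsilon^{m,d-m}_{r-1}$.
By Corollary~\ref{cor_inclusion} the second projection restricts to a proper morphism
$W\to\Omega_r$.

By Proposition~\ref{prop_flat_extension} this morphism is bijective on $A$-points,
for every finite local $A$.
Taking $A=\kk$ and $A=\kk[t]/(t^2)$ shows that it is a closed embedding.
Its image contains every finite local subscheme of $\Omega_r$.
By Krull's intersection theorem it is an isomorphism.

It remains to find the image of $W$ in the Hilbert scheme.
Let $R=\Spec B$ have length $r$, and trivialize $\ccO_R(1)$ by a linear form.
A point $F\in\linspan{\nu_d(R)}$ is given by a functional $\lambda$ on $B$.
The matrix $\Upsilon^{m,d-m}$ has rank $r$ at $F$ if and only if $S_m\to B$ is
surjective and the form $\lambda(bb')$ is nondegenerate.
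A functional with nondegenerate form exists exactly when $B$ is Gorenstein.
So the image is $\ccH$.
\end{proof}

The projection of $\PP(\ccE)$ factors through $\Kflat{r}$ by definition.
So the proof also shows that
\begin{equation}\label{equ_Omega}
  \Omega_r\subset\Kflat{r}\qquad\text{for }d\ge3\text{ and }1\le r\le2k.
\end{equation}

\subsection{The exact range}

\begin{proof}[Proof of Theorem~\ref{thm_range}]
Item~\ref{item_inclusion} is Corollary~\ref{cor_inclusion}.
Item~\ref{item_even} follows from~\ref{item_inclusion} and \eqref{equ_Omega}.

We turn to the sufficiency in~\ref{item_exact_range}.
If $r\le i$, then $r\le i\le d-r$, and \eqref{equ_BK} is \cite[Thm~1.1]{BK24}.
Suppose $d=2i+1\ge r+1$, so that $i=k=m$ and $r\le2k$.
Every point of $\Upsilon^{i,d-i}_{r-1}$ lies in $\Omega_{r'}$ for some $1\le r'<r$.
By \eqref{equ_Omega} and~\ref{item_inclusion}, the schemes $\Kflat{r-1}$,
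$\Ksch{r-1}$ and $\Upsilon^{i,d-i}_{r-1}$ therefore have the same support.
The same two statements, applied to $r$, now give \eqref{equ_BK}.

For the necessity we find a point $F\notin\Ksch{r}$ at which $\Upsilon^{i,d-i}$ has
rank $r$. There are two cases.

\emph{Case 1: $d\ge2i+2$ and $r>i$.}
Let $Z$ consist of $i+2$ points on a line and $r-i-1$ general points.
As $r\le\dim S_i$, these $r+1$ points impose $r$ conditions on $S_i$.
They impose $r+1$ conditions on $S_j$ for every $j>i$.
Take $F=\sum_{p\in Z}\ev_p$.
Then $\Upsilon^{i,d-i}$ has rank $r$ at $F$, while $\Upsilon^{i+1,d-i-1}$ has rank $r+1$.
So $F\notin\Ksch{r}$ by~\ref{item_inclusion}.

\emph{Case 2: $d=2i+1$ and $r\ge d$.}
Let $Z\subset\kk^n$ consist of $2i+2$ points on the conic
\[
  y_2=y_1^2,\qquad y_3=\dotsb=y_n=0,
\]
and $r-2i-1$ general points. Again $Z$ has $r+1$ points.
The evaluation $P_{\le i+1}\to\kk^Z$ is surjective.
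The image of $P_{\le i}$ is a hyperplane $U=\ker\mu$.
Here $\mu$ is the divided difference in $y_1$ at the points on the conic.
In particular $\mu(y_1^{2i})=0$ and $\mu(y_1^{2i+1})=1$.

Take $F=\sum_{p\in Z}\lambda_p\ev_p$ with general coefficients $\lambda_p$.
Then $\Upsilon^{i,i+1}$ has rank $r$ at $F$.
Equip $\kk^Z$ with the form $(f,f')=\sum_p\lambda_pf(p)f'(p)$.
Write $\mu=\sum_p\mu_p\ev_p=(\,\cdot\,,v)$.
We have $(v,v)=\sum_p\mu_p^2/\lambda_p\ne0$, so the form is nondegenerate on $U$.

Choose $u_1,\dotsc,u_r\in P_{\le i}$ mapping to a basis of $U$.
Then $H_0(F)$ is invertible, and $X_j$ is the self-adjoint operator
$u\mapsto y_ju-\mu(y_ju)\,v/(v,v)$ on $U$. Hence
\[
  (X_1u,X_2u')-(X_2u,X_1u')
  =\frac{\mu(y_2u)\mu(y_1u')-\mu(y_1u)\mu(y_2u')}{(v,v)}.
\]
For $u=y_1y_2^{i-1}$ and $u'=y_2^i$ the numerator equals $1$.
So $X_1$ and $X_2$ do not commute, and $F\notin\Ksch{r}$ by
Corollary~\ref{cor_Strassen}.
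\end{proof}

\end{document}
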